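\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,tikz}
\usepackage[round]{natbib}
\usepackage[breaklinks]{hyperref}
\usepackage[top=3cm,bottom=3cm,left=3.4cm,right=3.4cm]{geometry}

\newcommand{\an}{\mathrm{An}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\title[Minimally Oriented Graphs via Domination]{A Short Proof of the
  Construction of Minimally Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The independences encoded by a bi-directed graph can often be represented
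  with fewer arrowheads.  Drton and Richardson gave an algorithm whose
  outputs are exactly the Markov equivalent maximal ancestral graphs with
  the fewest arrowheads.  We give a short proof of their theorem that
  starts from the definitions.  Their analysis of shortest $m$-connecting
  paths is replaced by a single substitution, in which every vertex of a
  connecting path is exchanged for an endpoint or a conditioning vertex
  whose boundary contains its own.  Minimality and completeness of the
  construction then follow from one inequality per edge.  For Gaussian
  models, we derive the results on empirical maximum likelihood estimates
  directly from the likelihood equations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A missing edge in a bi-directed graph states that two random variables are
marginally independent \citep{pearl:1994,kauermann:1996}.  Other mixed
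graphs may make the same statements with fewer arrowheads.  For example, the
graph $G$ in Figure~\ref{fig:intro} states that $(X_1,X_2)$ is independent
of $(X_4,X_5)$ and that $(X_1,X_2,X_3)$ is independent of $X_5$.  The graph
$G^{\min}$ next to it has the same independence model, but five arrowheads
instead of ten.

\citet{drton:2008} showed how to find, for any bi-directed graph, a Markov
equivalent maximal ancestral graph with as few arrowheads as possible.  They
call such a graph minimally oriented.  Their main result says that a simple
algorithm, which depends on an ordering of the vertices, always returns a
minimally oriented graph, and that every minimally oriented graph is
returned for some ordering (their Theorems~16 and~17; we use the numbering
of the arXiv version).  In Gaussian models these graphs identify parameters
whose maximum likelihood estimates need no iterative computation.

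\begin{figure}[tbp]
  \centering
  \begin{tikzpicture}[>=stealth,
      vx/.style={circle,draw,inner sep=2pt,font=\small}]
    \node at (-0.9,0) {$G$};
    \node[vx] (a1) at (0,0.7) {1};  \node[vx] (a2) at (0,-0.7) {2};
    \node[vx] (a3) at (1.3,0) {3};  \node[vx] (a4) at (2.7,0) {4};
    \node[vx] (a5) at (4.1,0) {5};
    \draw[<->] (a1)--(a2); \draw[<->] (a1)--(a3); \draw[<->] (a2)--(a3);
    \draw[<->] (a3)--(a4); \draw[<->] (a4)--(a5);
    \begin{scope}[xshift=7cm]
      \node at (-1,0) {$G^{\min}$};
      \node[vx] (b1) at (0,0.7) {1};  \node[vx] (b2) at (0,-0.7) {2};
      \node[vx] (b3) at (1.3,0) {3};  \node[vx] (b4) at (2.7,0) {4};
      \node[vx] (b5) at (4.1,0) {5};
      \draw (b1)--(b2); \draw[->] (b1)--(b3); \draw[->] (b2)--(b3);
      \draw[<->] (b3)--(b4); \draw[<-] (b4)--(b5);
    \end{scope}
  \end{tikzpicture}
  \caption{Markov equivalent graphs with ten and with five arrowheads.}
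  \label{fig:intro}
\end{figure}

The difficult part of the theorem is Markov equivalence.  Drton and
Richardson characterize it by a condition called boundary containment (their
Theorem~5), with the help of an appendix of five results on $m$-connecting
paths.  There they take a shortest connecting path, exclude chords by
examining a longest one, and reroute a path that has the most vertices in
the conditioning set.  Each new path has to be shown to be $m$-connecting
again.  We know of no other direct proof.  One could instead appeal to the
general criteria for Markov equivalence of \citet{zhao:2005},
\citet{ali:2009} or \citet{meek:2026}; see also \citet{sadeghi:2011} and
\citet{hu:2020}.  This moves the analysis of paths into the proof of the
criterion, and one must still show that the constructed graph is maximal and
satisfies the criterion.

In this paper we avoid rerouting altogether
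(Section~\ref{sec:graphs}).  Say that $w$ dominates $v$ if every vertex
equal or adjacent to $v$ is equal or adjacent to $w$.  Under boundary
containment, each vertex of an arbitrary $m$-connecting path is dominated by
an endpoint or by a conditioning vertex.  Substituting these dominating
vertices, all at once, gives a walk through the conditioning set.  Such a
walk is all that $m$-connection in the bi-directed graph requires, so its
arrowheads never have to be examined.  We then attach a cost of $0$, $1$ or
$2$ to each edge and obtain both halves of the main result by comparing
arrowheads with costs (Section~\ref{sec:minimal}).  This makes it
unnecessary to study the intermediate simplicial graph of the original
proof, or to merge two partial orders.  No outside result is used in the
proof.  Section~\ref{sec:mle} treats the Gaussian consequences.

Several ingredients are due to others.  The statements, the algorithm, the
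two easy implications in Theorem~\ref{thm:equiv} and the local obstructions
behind the lower bound on arrowheads come from \citet{drton:2008}.  The
proof of Lemma~\ref{lem:dominate} is the standard argument that the vertices
of an $m$-connecting path are anterior to its endpoints or to the
conditioning set \citep[\S3.4]{richardson:2002}; compare Lemma~26 of
\citet{drton:2008}.  Moving a vertex to a dominating vertex is the
retraction used for pursuit games by \citet{nowakowski:1983}.  Orienting
edges by inclusion of boundaries is related to the sink orientation of
\citet{pearl:1994}; see \citet{textor:2015}.

\section{Ancestral graphs and Markov equivalence}\label{sec:graphs}

We first recall the terminology of \citet{richardson:2002} and
\citet{drton:2008}.  We then determine when an ancestral graph is Markov
equivalent to the bi-directed graph with the same adjacencies.

\subsection{Simple mixed graphs}

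All graphs have the finite vertex set $V$, no loops, and at most one edge
between two vertices.  Each end of an edge is a \emph{tail} or an
\emph{arrowhead}, so that an edge is \emph{undirected} ($v-w$),
\emph{directed} ($v\to w$) or \emph{bi-directed} ($v\bi w$).  A
\emph{bi-directed graph} has only edges of the last kind.  Two graphs have
the same \emph{skeleton} if they have the same adjacent pairs.  The
\emph{boundary} $\Bd(v)$ consists of $v$ and the vertices adjacent to $v$.
Thus $v\in\Bd(w)$ iff $w\in\Bd(v)$.  We say that $w$ \emph{dominates} $v$ if
$\Bd(v)\subseteq\Bd(w)$.  This relation is reflexive and transitive, and it
depends only on the skeleton.

A \emph{path} $(v_0,\dots,v_k)$ is a sequence of distinct vertices in which
consecutive vertices are adjacent.  An \emph{inner} vertex $v_i$, $0<i<k$,
is a \emph{collider} if both of its edges on the path have an arrowhead at
$v_i$, and a \emph{non-collider} otherwise.  A vertex $v$ is an
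\emph{ancestor} of $w$ if $v=w$ or there is a path $v\to\dots\to w$.  We
write $\an(C)$ for the set of ancestors of vertices in $C$.

\begin{definition}\label{def:ancestral}
  A graph is \emph{ancestral} if
  \begin{enumerate}
  \item it has no directed cycle $v\to\dots\to v$;
  \item no edge has an arrowhead at an endpoint of an undirected edge;
  \item neither endpoint of a bi-directed edge is an ancestor of the other.
  \end{enumerate}
\end{definition}

\subsection{Global Markov property}

The independences represented by an ancestral graph are read off with the
following criterion.

\begin{definition}\label{def:mconnect}
  Let $v\ne w$ and $C\subseteq V\setminus\{v,w\}$.  A path from $v$ to $w$
  is \emph{$m$-connecting} given $C$ if its colliders lie in $\an(C)$ and
  its non-colliders lie outside $C$.  The vertices $v$ and $w$ are
  \emph{$m$-connected} given $C$ if there is such a path, and
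  \emph{$m$-separated} given $C$ otherwise.
\end{definition}

The global Markov property declares $X_A$ and $X_B$ independent given $X_C$
if all pairs $v\in A$, $w\in B$ are $m$-separated given $C$.  Hence two
ancestral graphs are \emph{Markov equivalent}, that is, declare the same
independences, iff they have the same $m$-connected pairs given every $C$.
Adjacent vertices are never $m$-separated.  An ancestral graph is
\emph{maximal} if every non-adjacent pair is $m$-separated given some set.

\begin{lemma}\label{lem:basic}
  Let $G$ be a bi-directed graph.
  \begin{enumerate}
  \item Two vertices are $m$-connected given $C$ in $G$ iff they are joined
    by a path whose inner vertices all lie in $C$.
  \item An ancestral graph $H$ that is Markov equivalent to $G$ is maximal
    iff it has the same skeleton as $G$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In $G$ all inner vertices are colliders and $\an(C)=C$, which gives (i).
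  Taking $C=\emptyset$, we see that the pairs that can be $m$-separated in
  $G$, and thus in $H$, are exactly the non-adjacent pairs of $G$.  This
  gives (ii).
\end{proof}

\subsection{Boundary containment}

Markov equivalence to a bi-directed graph is governed by a condition on
tails.

\begin{definition}\label{def:bc}
  A graph has the \emph{boundary containment property} if $w$ dominates $v$
  whenever there is an edge between $v$ and $w$ with a tail at $v$.
\end{definition}

In such a graph every vertex dominates its ancestors, by transitivity.

\begin{lemma}\label{lem:dominate}
  Let $(v_0,\dots,v_k)$ be $m$-connecting given $C$ in an ancestral graph
  with the boundary containment property.  Then every $v_i$ is dominated by
  a vertex in $C\cup\{v_0,v_k\}$.
\end{lemma}
\begin{proof}
  The claim holds for the endpoints, and it holds for the colliders because
  they lie in $\an(C)$.  Let $v_i$ be a non-collider.  Reversing the path
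  if necessary, assume that its edge to $v_{i+1}$ has a tail at $v_i$.  Let
  $j>i$ be the first index such that $j=k$ or the edge between $v_j$ and
  $v_{j+1}$ has an arrowhead at $v_j$.  Then
  $\Bd(v_i)\subseteq\dots\subseteq\Bd(v_j)$.  If $j<k$, then
  Definition~\ref{def:ancestral}(ii) excludes $v_{j-1}-v_j$, so
  $v_{j-1}\to v_j$.  Thus $v_j$ is an endpoint or a collider, and the claim
  for $v_i$ follows from that for $v_j$.
\end{proof}

The next result is Theorem~5 of \citet{drton:2008}.

\begin{theorem}\label{thm:equiv}
  Let $G$ be a bi-directed graph and $H$ an ancestral graph with the same
  skeleton.  Then $H$ is Markov equivalent to $G$ iff $H$ has the boundary
  containment property.
\end{theorem}
\begin{proof}
  ($\Longrightarrow$)  Suppose an edge of $H$ between $v$ and $w$ has a
  tail at $v$, and $u\in\Bd(v)\setminus\Bd(w)$.  Then $(u,v,w)$ is
  $m$-connecting given $\emptyset$ in $H$, whereas $u$ and $w$ are
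  $m$-separated given $\emptyset$ in $G$.

  ($\Longleftarrow$)  Let $(v_0,\dots,v_k)$ be $m$-connecting given $C$ in
  $H$.  By Lemma~\ref{lem:dominate} we can choose
  $d_i\in C\cup\{v_0,v_k\}$ dominating $v_i$, with $d_0=v_0$ and $d_k=v_k$.
  For $0\le i<k$,
  \begin{equation}\label{eq:substitute}
    v_{i+1}\in\Bd(v_i)\subseteq\Bd(d_i),
    \qquad\text{and hence}\qquad
    d_i\in\Bd(v_{i+1})\subseteq\Bd(d_{i+1}).
  \end{equation}
  So consecutive terms of $d_0,\dots,d_k$ are equal or adjacent.  This
  sequence therefore contains a path from $v_0$ to $v_k$, and the inner
  vertices of that path lie in $C$.  By Lemma~\ref{lem:basic}(i), $v_0$ and
  $v_k$ are $m$-connected given $C$ in $G$.

  Conversely, let two vertices be $m$-connected given $C$ in $G$, and join
  them by a shortest path $(v_0,\dots,v_k)$ with inner vertices in $C$.
  Suppose $v_i$ is a non-collider on this path in $H$, say with a tail on
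  its edge to $v_{i+1}$.  Then $v_{i-1}\in\Bd(v_i)\subseteq\Bd(v_{i+1})$,
  and omitting $v_i$ gives a shorter path.  Hence all inner vertices are
  colliders in $H$, and the path is $m$-connecting given $C$ in $H$.
\end{proof}

\section{Minimally oriented graphs}\label{sec:minimal}

Throughout this section $G$ is a bi-directed graph.  By
Lemma~\ref{lem:basic}(ii) and Theorem~\ref{thm:equiv}, the maximal ancestral
graphs Markov equivalent to $G$ are the ancestral graphs that have the
skeleton of $G$ and the boundary containment property.  We show that within
this class the arrowheads can be minimized on all edges simultaneously.

\subsection{Definition and construction}

The graphs to be constructed are the following.

\begin{definition}\label{def:min}
  A \emph{minimally oriented graph} for $G$ is a graph that has the fewest
  arrowheads among the maximal ancestral graphs Markov equivalent to $G$.
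  A directed edge counts for one arrowhead and a bi-directed edge for two.
\end{definition}

A vertex $v$ is \emph{simplicial} if $\Bd(v)$ is \emph{complete}, meaning
that its elements are pairwise adjacent.  Equivalently, $v$ is dominated by
every vertex adjacent to it.  A total order on $V$ is \emph{admissible} if
$\Bd(v)\subsetneq\Bd(w)$ implies $v<w$.  Any order in which $|\Bd(v)|$ is
non-decreasing is admissible.  The following is Algorithm~14 of
\citet{drton:2008}.

\begin{algorithm}\label{alg:min}
  Given an admissible order, form the graph $G^{\min}_<$ from $G$ in two
  steps:
  \begin{enumerate}
  \item[(a)] turn every arrowhead at a simplicial vertex into a tail;
  \item[(b)] turn every remaining edge $v\bi w$ such that $v<w$ and $w$
    dominates $v$ into $v\to w$.
  \end{enumerate}
\end{algorithm}

Define the \emph{cost} of the edge between adjacent vertices $v$ and $w$ as
\[
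  c(v,w)=
  \begin{cases}
    0 & \text{if $v$ and $w$ are both simplicial},\\
    2 & \text{if neither of $v$ and $w$ dominates the other},\\
    1 & \text{otherwise}.
  \end{cases}
\]
In the second case neither endpoint is simplicial, so the cases do not
overlap.

\begin{lemma}\label{lem:edges}
  Let $v<w$ be adjacent.  Their edge in $G^{\min}_<$ is $v-w$, $v\to w$ or
  $v\bi w$ according as $c(v,w)$ is $0$, $1$ or $2$.
\end{lemma}
\begin{proof}
  An edge of cost $0$ loses both arrowheads in step (a), and an edge of
  cost $2$ is changed by neither step.  If the cost is $1$, then the two
  boundaries are comparable, and admissibility gives
  $\Bd(v)\subseteq\Bd(w)$.  The vertex $w$ is not simplicial, as otherwise
  $v$ would be too.  So the arrowhead at $w$ is kept, and the one at $v$ is
  removed in step (a) or (b).
\end{proof}

We can now prove the main result, which comprises Theorems~16 and~17 of
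\citet{drton:2008}.

\begin{theorem}\label{thm:main}
  For every admissible order, $G^{\min}_<$ is a minimally oriented graph
  for $G$.  Every minimally oriented graph for $G$ is of this form.
\end{theorem}
\begin{proof}
  \emph{(i) $G^{\min}_<$ is a maximal ancestral graph Markov equivalent to
    $G$.}  Both steps of the algorithm put a tail at $v$ only on edges to
  vertices that dominate $v$, so boundary containment holds.  We check
  Definition~\ref{def:ancestral} using Lemma~\ref{lem:edges}.  Directed
  edges increase in the order, so they form no directed cycle.  The
  endpoints of an undirected edge are simplicial, so they carry no
  arrowheads.  Neither endpoint of a bi-directed edge dominates the other,
  so neither is an ancestor of the other.  Now apply
  Theorem~\ref{thm:equiv} and Lemma~\ref{lem:basic}(ii).
  \medskip

  \noindent\emph{(ii) $G^{\min}_<$ has the fewest arrowheads.}  Let $H$ be
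  any maximal ancestral graph Markov equivalent to $G$.  It has the
  skeleton of $G$ and the boundary containment property.  Hence a directed
  edge of $H$ has cost at most $1$.  An endpoint of an undirected edge of
  $H$ carries only tails, so it is dominated by all adjacent vertices and
  is simplicial; such an edge has cost $0$.  Thus, for all adjacent $v$ and
  $w$,
  \begin{equation}\label{eq:bound}
    \text{the edge of $H$ between $v$ and $w$ has at least $c(v,w)$
      arrowheads.}
  \end{equation}
  By Lemma~\ref{lem:edges}, $G^{\min}_<$ attains this bound on every edge.
  \medskip

  \noindent\emph{(iii) There are no other minimally oriented graphs.}  If
  $H$ is minimally oriented, then it too attains (\ref{eq:bound}) on every
  edge.  As $H$ has no directed cycle, $V$ can be listed so that all its
  directed edges point forward.  Order $V$ by increasing $|\Bd(v)|$,
  breaking ties by this list.  The order is admissible.  An edge $v\to w$
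  of $H$ has $|\Bd(v)|\le|\Bd(w)|$, and therefore $v<w$.  So
  $H=G^{\min}_<$ by Lemma~\ref{lem:edges}.
\end{proof}

\subsection{Markov equivalence results}

The costs also decide whether $G$ is Markov equivalent to an undirected
graph or to a directed acyclic graph (DAG); compare \citet{pearl:1994} and
\citet[Prop.~12 and Thm.~19]{drton:2008}.

\begin{corollary}\label{cor:dag}
  The graph $G$ is Markov equivalent to an undirected graph iff all its
  edges have cost $0$, and to a DAG iff none has cost $2$.
\end{corollary}
\begin{proof}
  Undirected graphs and DAGs are maximal ancestral graphs
  \citep[\S3.7]{richardson:2002}, so the conditions are necessary by
  (\ref{eq:bound}).  If all costs are $0$, then $G^{\min}_<$ is undirected.
  If no cost is $2$, direct each edge toward its larger endpoint in an
  admissible order.  The resulting DAG has the boundary containment
  property, and Theorem~\ref{thm:equiv} applies.
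\end{proof}

Definition~\ref{def:min} agrees with Definition~13 of \citet{drton:2008} in
taking the minimum over \emph{maximal} ancestral graphs.  The abstract of
that paper omits this qualification when describing the minimum.  The next
result shows that it is needed.

\begin{proposition}\label{prop:nonmaximal}
  There is a bi-directed graph whose minimally oriented graphs have $33$
  arrowheads and which is Markov equivalent to a non-maximal ancestral
  graph with $32$ arrowheads.
\end{proposition}
\begin{proof}
  Let $U$ be the union of disjoint three-element sets $A$ and $B$, and let
  $V$ consist of $U$ and three more vertices $p,q,x$.  In $G$, join all
  pairs except $\{x,p\}$ and $\{x,q\}$.  The edge $p\bi q$ has cost $0$.
  The other $33$ edges have cost $1$, since each has an endpoint in $U$,
  which dominates every vertex and is not simplicial.

  Let $H$ consist of a complete DAG on $A$, a complete DAG on $B$, the edge
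  $p\bi q$, and
  \[
    x\to a,\quad p\to a,\quad q\bi a,\qquad
    x\to b,\quad q\to b,\quad p\bi b
    \qquad(a\in A,\ b\in B).
  \]
  There are $18$ directed and $7$ bi-directed edges, so $32$ arrowheads.
  No directed edge leaves $A$ or $B$ or enters $\{p,q,x\}$, from which one
  reads off that $H$ is ancestral.

  To prove Markov equivalence we need only consider the pairs not adjacent
  in $H$.  Vertices $a\in A$ and $b\in B$ are $m$-connected in $H$ given
  any $C$, as they are in $G$: use $a\leftarrow p\bi b$ if $p\notin C$, use
  $a\bi q\to b$ if $q\notin C$, and use $a\bi q\bi p\bi b$ otherwise.  In
  particular, $H$ is not maximal.  In both graphs, every edge between $U$
  and $\{p,q,x\}$ has an arrowhead at its end in $U$, and no edge is
  undirected.  Hence every path from $x$ to $p$ has a collider in $U$, and
  each $u\in U$ is a collider on $(x,u,p)$.  Moreover, $\an(C)$ meets $U$
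  only if $C$ does.  So in both graphs $x$ and $p$ are $m$-connected given
  $C$ iff $C$ meets $U$.  The same holds for $x$ and $q$.
\end{proof}

\section{Maximum likelihood estimation in Gaussian models}\label{sec:mle}

\citet[Thms.~22 and~23]{drton:2008} show that certain maximum likelihood
estimates equal their empirical counterparts.  Their proofs go through the
parametrization and fitting of Gaussian ancestral graph models.  In this
section we obtain the same results from boundary containment alone.

\subsection{Likelihood equations}

The covariance graph model of a bi-directed graph $G$ consists of the
centered normal distributions whose positive definite covariance matrix
$\Sigma$ has $\Sigma_{xy}=0$ for $y\notin\Bd(x)$.  Let $S$ be a positive
definite empirical covariance matrix.  A matrix $\Sigma$ in the model
\emph{solves the likelihood equations} if
\begin{equation}\label{eq:lik}
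  M=\Sigma^{-1}-\Sigma^{-1}S\Sigma^{-1}
  \quad\text{satisfies}\quad M_{xy}=0 \text{ whenever } y\in\Bd(x);
\end{equation}
see \citet[\S5.1]{drton:2008}.

\begin{lemma}\label{lem:support}
  Let $\Sigma$ solve the likelihood equations, and let $r,s\in\RRR^V$.  If
  $y\in\Bd(x)$ whenever $(\Sigma r)_x\ne0$ and $(\Sigma s)_y\ne0$, then
  $r^\T\Sigma s=r^\T Ss$.
\end{lemma}
\begin{proof}
  We have
  $r^\T(\Sigma-S)s=\sum_{x,y}(\Sigma r)_xM_{xy}(\Sigma s)_y$, and every
  term vanishes by (\ref{eq:lik}).
\end{proof}

\subsection{Empirical maximum likelihood estimates}

Let $e_u$ denote the unit vector indexed by $u$.  The vector $\Sigma e_u$
vanishes outside $\Bd(u)$, which is what makes the lemma applicable.

\begin{theorem}\label{thm:mle}
  Let $\Sigma$ solve the likelihood equations for $G$.
  \begin{enumerate}
  \item If $A\subseteq V$ and $\bigcup_{u\in A}\Bd(u)$ is complete, then
    $\Sigma_{AA}=S_{AA}$.
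  \item Let $v$ lie on no bi-directed edge of a minimally oriented graph
    $G^{\min}$, and let $P=\{u: u\to v\text{ in }G^{\min}\}$.  Then
    \[
      \Sigma_{vP}(\Sigma_{PP})^{-1}=S_{vP}(S_{PP})^{-1}
    \]
    and
    \[
      \Sigma_{vv}-\Sigma_{vP}(\Sigma_{PP})^{-1}\Sigma_{Pv}
      =S_{vv}-S_{vP}(S_{PP})^{-1}S_{Pv}.
    \]
    For $P=\emptyset$ this is to be read as $\Sigma_{vv}=S_{vv}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) Apply Lemma~\ref{lem:support} to $e_u$ and $e_w$ for $u,w\in A$.

  (ii) Define $r$ by $r_v=1$, $r_P=-(\Sigma_{PP})^{-1}\Sigma_{Pv}$ and zeros
  elsewhere, so that $\Sigma r$ vanishes on $P$.  Every $u\in P\cup\{v\}$
  is dominated by $v$.  Hence the vectors $\Sigma e_u$ for these $u$, and
  their linear combination $\Sigma r$, vanish outside $\Bd(v)$.  If
  $(\Sigma r)_x\neq0$, then $x\in\Bd(v)\setminus P$.  So either $x=v$ or
  the edge between $v$ and $x$ has a tail at $v$, and in both cases
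  $\Bd(v)\subseteq\Bd(x)$.  Lemma~\ref{lem:support} now gives
  $(Sr)_u=(\Sigma r)_u$ for all $u\in P\cup\{v\}$.  The equations for
  $u\in P$ say that $r_P=-(S_{PP})^{-1}S_{Pv}$, which is the first claim.
  The equation for $u=v$ is then the second.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We proved the theorem of \citet{drton:2008} on minimally oriented graphs
from two observations.  By (\ref{eq:substitute}), passing to dominating
vertices turns any $m$-connecting path into a walk through the conditioning
set, which yields Markov equivalence.  By (\ref{eq:bound}), each edge needs
a number of arrowheads that is determined by the skeleton, and the algorithm
uses exactly that number.  The second observation relies on the skeleton
being fixed.  Proposition~\ref{prop:nonmaximal} shows that minimizing over
ancestral graphs that need not be maximal is a different problem, which we
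have not addressed.

\begin{thebibliography}{99}

\bibitem[Ali et~al.(2009)]{ali:2009}
R.~A. Ali, T.~S. Richardson, and P.~Spirtes.
Markov equivalence for ancestral graphs.
\emph{Ann. Statist.}, 37(5B):2808--2837, 2009.

\bibitem[Drton and Richardson(2008)]{drton:2008}
M.~Drton and T.~S. Richardson.
Graphical methods for efficient likelihood inference in Gaussian covariance
models.
\emph{J. Mach. Learn. Res.}, 9:893--914, 2008.  arXiv:0708.1321.

\bibitem[Hu and Evans(2020)]{hu:2020}
Z.~Hu and R.~Evans.
Faster algorithms for Markov equivalence.
In \emph{Proceedings of the 36th Conference on Uncertainty in Artificial
Intelligence}, 2020.

\bibitem[Kauermann(1996)]{kauermann:1996}
G.~Kauermann.
On a dualization of graphical Gaussian models.
\emph{Scand. J. Statist.}, 23:105--116, 1996.

\bibitem[Meek and Sadeghi(2026)]{meek:2026}
C.~Meek and K.~Sadeghi.
Characterizing and identifying separable graphical models.
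arXiv:2607.01057, 2026.

\bibitem[Nowakowski and Winkler(1983)]{nowakowski:1983}
R.~Nowakowski and P.~Winkler.
Vertex-to-vertex pursuit in a graph.
\emph{Discrete Math.}, 43:235--239, 1983.

\bibitem[Pearl and Wermuth(1994)]{pearl:1994}
J.~Pearl and N.~Wermuth.
When can association graphs admit a causal interpretation?
In \emph{Selecting Models from Data: Artificial Intelligence and Statistics
IV}, pages 205--214. Springer, 1994.

\bibitem[Richardson and Spirtes(2002)]{richardson:2002}
T.~S. Richardson and P.~Spirtes.
Ancestral graph Markov models.
\emph{Ann. Statist.}, 30(4):962--1030, 2002.

\bibitem[Sadeghi(2011)]{sadeghi:2011}
K.~Sadeghi.
Markov equivalences for subclasses of loopless mixed graphs.
arXiv:1110.4539, 2011.

\bibitem[Textor et~al.(2015)]{textor:2015}
J.~Textor, A.~Idelberger, and M.~Li\'skiewicz.
Learning from pairwise marginal independencies.
In \emph{Proceedings of the 31st Conference on Uncertainty in Artificial
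Intelligence}, 2015.  arXiv:1508.00280.

\bibitem[Zhao et~al.(2005)]{zhao:2005}
H.~Zhao, Z.~Zheng, and B.~Liu.
On the Markov equivalence of maximal ancestral graphs.
\emph{Sci. China Ser. A}, 48:548--562, 2005.

\end{thebibliography}

\end{document}
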